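\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fre}{\mathfrak{e}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\vy}{\vec{y}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\ca}{cap}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Ima}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{definition}{Definition}

\begin{document}

\title[Jost Functions and Theta Functions]{Jost Functions and Theta Functions\\
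on the Finite Gap Isospectral Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christiansen, Simon, and Zinchenko showed that the Jost function of a point on
the isospectral torus of a finite gap set is a positive multiple of a product of
theta functions, and that its character defines an isomorphism of tori. We give
a short, self-contained proof. It rests on the factorization of one elementary
function, which we obtain from the minimum principle. The multiple comes out in
closed form. As a consequence, the Jost function is real analytic on the torus
for every finite gap set, with no Diophantine condition.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Fix $\ell\geq1$ and consider a set with $\ell$ gaps,
\begin{equation}\label{1.1}
\fre=\bigcup_{j=1}^{\ell+1}[\alpha_j,\beta_j],\qquad
\alpha_1<\beta_1<\alpha_2<\dots<\alpha_{\ell+1}<\beta_{\ell+1}.
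\end{equation}
We write $\ca(\fre)$ for its logarithmic capacity. A probability measure $d\mu$
on $\bbR$ with compact, infinite support has Jacobi parameters
$\{a_n,b_n\}_{n=1}^\infty$ and an $m$-function $m(x)=\int(s-x)^{-1}\,d\mu(s)$.
Deleting the first row and column of the Jacobi matrix replaces $m$ by the
once-stripped function $m_1$, where
\begin{equation}\label{1.2}
-1/m(x)=x-b_1+a_1^2\,m_1(x).
\end{equation}

The isospectral torus of $\fre$ is a family of such measures. It is indexed by
the points $\vy=(y_1,\dots,y_\ell)$ of an $\ell$-dimensional torus $\bbG$ with a
base point $\vy_0$, and stripping acts on it by a map $U\colon\bbG\to\bbG$.
Using the universal cover of $\bbC\cup\{\infty\}\setminus\fre$ by the unit disk
$\bbD$, Christiansen--Simon--Zinchenko \cite{CSZ1} attach to each $\vy$ a raw
Jost function $\calR(z;\vy)$ and theta functions $\Theta(z;y_j)$; all the
definitions are recalled below. Their central result \cite[Thm.~7.1]{CSZ1} is
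that there is a continuous $\varphi>0$ on $\bbG$, with $\varphi(\vy_0)=1$, for
which
\begin{equation}\label{1.3}
\calR(z;\vy)=\varphi(\vy)\prod_{j=1}^\ell\Theta(z;y_j),\qquad
\frac{a_1(\vy)}{\ca(\fre)}=\frac{\varphi(U(\vy))}{\varphi(\vy)}.
\end{equation}
They deduce that the character of $\calR(\,\cdot\,;\vy)$ defines a real analytic
bijection from $\bbG$ to the character group of the covering
\cite[Thm.~7.3]{CSZ1}. This is the Jost isomorphism, on which the Szeg\H{o}
asymptotics of \cite{CSZ2} depend. Our goal is a direct proof of both theorems.
Three lines of earlier work bear on them.

\smallskip
\noindent\textbf{(a) Orbits and deformation.} The proof in \cite{CSZ1} (see also
\cite[Ch.~9]{Simon}) compares two formulas for the $m$-function. One comes from
Abel's theorem. The other is a sum rule, proved with Beardon's theorem on
Poincar\'e series and M.~Riesz's theorem. The comparison gives \eqref{1.3} on the
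orbit of $\vy_0$, which is dense for generic $\fre$. Other sets are reached by
deforming $\fre$, using theorems of Hejhal and Totik. Real analyticity of $\calR$
in $\vy$ is obtained under a Diophantine condition, and the general case is posed
there as an open question.

\smallskip
\noindent\textbf{(b) Canonical products.} Sodin--Yuditskii \cite{SY}, who
introduced the covering map into this subject, treat sets that may have
infinitely many gaps. Their canonical products are the Jost functions up to
normalization and a fixed factor; see \cite[\S4]{VY}, \cite[\S3]{Chr19}, and
\cite[\S5]{DLVY}. Their factorizations come from a general theorem, stating that
suitable Herglotz functions lift to $\bbD$ without a singular inner factor
(\cite[Thm.~D]{SY}, reproved in \cite[\S3]{Chr12}). Bijectivity comes from
character automorphic Hardy spaces and the direct Cauchy theorem. This is the
work closest to ours, and our formula for $\varphi$ could be extracted from it.

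\smallskip
\noindent\textbf{(c) The Szeg\H{o} integral.} Alpan--Zinchenko \cite[\S5]{AZ}
evaluate the Szeg\H{o} integral on the torus from the explicit weight, which
amounts to computing $\calR(0;\vy)$. They take the sum rule from \cite{CSZ2}.

\smallskip
What we offer is a shorter route, made of two observations. First, let $\x$ be
the covering map and $B$ the Blaschke product of its poles. The singular factor
of $(\x-t)B$ has a total mass which is harmonic in $t$, nonnegative, and zero at
$t=\infty$. So it is zero. Since the weights on the torus differ by rational
factors, this gives the first identity in \eqref{1.3} at once. Second, the
numerator of the $m$-function times its algebraic conjugate is a polynomial. So
the $m$-function has no singular factor either, and the second identity follows.

The argument treats every $\fre$ and every $\vy$ in the same way. It uses none of
the theorems named in (a) and (b), no fundamental domain, and no continuation of
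$\x$ beyond $\bbD$. Apart from the existence of $\x$ and of the Green's function,
it needs only textbook facts, the main two of which are stated as (F1) and (F2)
below. Unlike (b), it is limited to finitely many gaps.

Section~\ref{s2} factors $(\x-t)B$. Section~\ref{s3} derives the classical
formulas for the torus that we need. Section~\ref{s4} proves \eqref{1.3} and
identifies $\varphi$. Section~\ref{s5} proves the Jost isomorphism and answers
the question in (a).

\section{Blaschke Products and the Green's Function}\label{s2}

Put $\Omega=\bbC\cup\{\infty\}\setminus\fre$. The Green's function $G_\fre$ is
continuous on $\bbC$, zero on $\fre$, and positive and harmonic on
$\bbC\setminus\fre$. In particular, it is subharmonic on $\bbC$. At infinity,
\begin{equation}\label{2.1}
G_\fre(x)=\log\abs{x}-\log\ca(\fre)+o(1).
\end{equation}

Let $\x\colon\bbD\to\Omega$ be the universal covering map with $\x(0)=\infty$ and
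$\lim_{z\to0}z\x(z)>0$. Its deck group $\Gamma$ acts freely by M\"obius maps, and
the orbits are the fibers of $\x$. Let $\Gamma^*$ be the group of unitary
characters of $\Gamma$. A meromorphic $f\not\equiv0$ on $\bbD$ is \emph{character
automorphic} if $f\circ\gamma=\chi(\gamma)f$ for some $\chi\in\Gamma^*$ and all
$\gamma\in\Gamma$. This holds exactly when $\abs{f}$ is $\Gamma$-invariant.

We quote two standard facts.

\smallskip
\noindent\textbf{(F1)} \cite[Chs.~15, 17]{Rudin} A bounded analytic
$f\not\equiv0$ on $\bbD$ has radial limits a.e., and $\log\abs{f(e^{i\theta})}$
is integrable. It factors uniquely into a unimodular constant, the Blaschke
product of its zeros, and the outer and singular factors
\[
\exp\biggl(\int\frac{e^{i\theta}+z}{e^{i\theta}-z}\log\abs{f(e^{i\theta})}\,
\frac{d\theta}{2\pi}\biggr),\qquad
\exp\biggl(-\int\frac{e^{i\theta}+z}{e^{i\theta}-z}\,d\nu(\theta)\biggr),
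\]
where $\nu\geq0$ is a singular measure. Blaschke products have modulus $1$ a.e.\
on $\partial\bbD$. When functions are multiplied, their measures $\nu$ add.

\smallskip
\noindent\textbf{(F2)} \cite[Thms.~2.7.5, 3.1.2]{Ran} If $\rho$ is a finite
positive measure on $\fre$, then $t\mapsto\int\log\abs{s-t}\,d\rho(s)$ is
subharmonic on $\bbC$ and harmonic off $\fre$. Two subharmonic functions on
$\bbC$ that agree off a set of area zero agree everywhere.

\smallskip
Let $b(z,w)=\frac{\abs{w}}{w}\frac{w-z}{1-\bar wz}$ for $w\neq0$, let $b(z,0)=z$,
and define
\begin{equation}\label{2.2}
B(z)=\prod_{\x(w)=\infty}b(z,w),\qquad
B_t(z)=\prod_{\x(w)=t}b(z,w)\quad(t\in\bbC).
\end{equation}
For $t\in\fre$ the second product is empty, so $B_t\equiv1$. The following lemma
is classical and goes back to Myrberg; see \cite[Ch.~XI]{Tsuji}.

\begin{lemma}\label{L2.1}
The products \eqref{2.2} converge and are character automorphic, and
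\begin{equation}\label{2.3}
\abs{B(z)}=e^{-G_\fre(\x(z))},\qquad B_t(0)=e^{-G_\fre(t)}.
\end{equation}
Moreover, $\x B$ is bounded, $(\x B)(0)=\ca(\fre)$, and $\x$ has a radial limit
$\x(e^{i\theta})\in\fre$ for a.e.\ $\theta$.
\end{lemma}

\begin{proof}
Let $g=G_\fre\circ\x$, and let $\Pi$ be a finite subproduct of $B$. Then
$g+\log\abs{\Pi}$ is superharmonic on $\bbD$, with nonnegative lower limits on
$\partial\bbD$, so it is nonnegative. Hence $B$ converges and
$0\leq g+\log\abs{B}\leq g$. As $\abs{b(\gamma(z),\gamma(w))}=\abs{b(z,w)}$, we
have
\[
\abs{B(z)}=\prod_{\gamma\in\Gamma}\abs{\gamma(z)},
\]
which is $\Gamma$-invariant. The harmonic function $g+\log\abs{B}$ therefore
equals $h\circ\x$, with $h$ harmonic on $\Omega$ and $0\leq h\leq G_\fre$. Since
$h$ tends to $0$ at $\fre$, it vanishes identically.

If $\x(\xi)=t$, then
$\prod_{\x(w)=t}\abs{w}=\abs{B(\xi)}=e^{-G_\fre(t)}>0$. So $B_t$ converges and
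obeys \eqref{2.3}, and $\abs{B_t}$ is $\Gamma$-invariant as before. By
\eqref{2.1} and \eqref{2.3}, $\x B$ is bounded and has modulus $\ca(\fre)$ at
$0$. It is positive there because $B'(0)>0$. Finally, by (F1), $\x=(\x B)/B$ has
finite radial limits a.e., and $G_\fre$ vanishes at them by \eqref{2.3}.
\end{proof}

For $t\in\bbC$, the function $(\x-t)B$ is thus bounded, with boundary modulus
$\abs{\x-t}$. Its outer factor is $O_t$, where
\begin{equation}\label{2.4}
\log O_t(z)=\int\frac{e^{i\theta}+z}{e^{i\theta}-z}
\log\abs{\x(e^{i\theta})-t}\,\frac{d\theta}{2\pi}.
\end{equation}
Powers of $O_t$ always refer to this logarithm. The rest of the paper depends on
the next result.

\begin{proposition}\label{P2.2}
For every $t\in\bbC$,
\begin{equation}\label{2.5}
(\x-t)B=B_t\,O_t.
\end{equation}
In particular, $O_t$ is character automorphic and
$O_t(0)=\ca(\fre)e^{G_\fre(t)}$.
\end{proposition}

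\begin{remark}
The last formula is equivalent to the known fact that $\x$ carries
$d\theta/2\pi$ to the equilibrium measure of $\fre$. We do not assume that fact.
\end{remark}

\begin{proof}
The zeros of $(\x-t)B$ are simple and form the set $\x^{-1}(t)$, and the value at
$0$ is $\ca(\fre)>0$. So (F1) gives $(\x-t)B=B_tO_tS_t$ with a singular factor
$S_t$, whose measure we call $\nu_t$. Put
\[
V(t)=\log O_t(0)=\int\log\abs{\x(e^{i\theta})-t}\,\frac{d\theta}{2\pi}.
\]
This is the potential of a probability measure on $\fre$. Evaluating the
factorization at $z=0$, we find
\begin{equation}\label{2.6}
0\leq\nu_t(\partial\bbD)=V(t)-G_\fre(t)-\log\ca(\fre).
\end{equation}
The right side is harmonic on $\bbC\setminus\fre$ and tends to $0$ at infinity.
It is therefore a harmonic function on $\Omega$ with a minimum at the interior
point $\infty$, so it vanishes on $\Omega$. The subharmonic functions $V$ and
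$G_\fre+\log\ca(\fre)$ now agree off $\fre$, and by (F2) they agree everywhere.
Thus $\nu_t=0$ for all $t$.
\end{proof}

\section{The Isospectral Torus}\label{s3}

The material of this section is classical; compare \cite[\S6]{CSZ1} and
\cite[\S5.13]{Simon}. We include the proofs, which are brief. Let
\[
R(x)=\prod_{j=1}^{\ell+1}(x-\alpha_j)(x-\beta_j),
\]
and take the branch of $\sqrt R$ on $\bbC\setminus\fre$ that is asymptotic to
$x^{\ell+1}$.

For $1\leq j\leq\ell$, let $G_j$ be the circle of pairs $y_j=(t_j,\sigma_j)$ with
$t_j\in[\beta_j,\alpha_{j+1}]$ and $\sigma_j=\pm1$, the two signs being
identified at each end of the gap. Its real analytic structure is given by the
angle $\psi_j\in\bbR/2\pi\bbZ$, where
\begin{equation}\label{3.1}
t_j=\beta_j+(\alpha_{j+1}-\beta_j)\sin^2(\psi_j/2),\qquad
\sigma_j=\sgn(\sin\psi_j).
\end{equation}
Since $dt_j/d\psi_j=\sigma_j\sqrt{(t_j-\beta_j)(\alpha_{j+1}-t_j)}$, we have
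\begin{equation}\label{3.2}
\sigma_j\sqrt{R(t_j)}=r_j(t_j)\,\frac{dt_j}{d\psi_j},
\end{equation}
where $r_j$ is real analytic and has no zero on the closed gap. We set
$\bbG=G_1\times\dots\times G_\ell$ and $\vy_0=(\beta_1,\dots,\beta_\ell)$.

Given $\vy\in\bbG$, let $Q(x)=\prod_j(x-t_j)$, and let $P$ be the real polynomial
with
\begin{equation}\label{3.3}
P(x)-\sqrt{R(x)}=O(x^{\ell-1})\ \text{ at }\infty,\qquad
P(t_j)=-\sigma_j\sqrt{R(t_j)}.
\end{equation}
The first condition makes $P$ monic of degree $\ell+1$ and fixes its next
coefficient. The remaining $\ell$ coefficients are fixed by interpolation at the
distinct points $t_j$. By \eqref{3.2}, $P$ is real analytic in $\vy$.

\begin{lemma}\label{L3.1}
{\rm(i)} There is a number $c=c(\vy)>0$, real analytic in $\vy$, such that
\begin{equation}\label{3.4}
m_{\vy}=\frac{\sqrt R-P}{c\,Q}
\end{equation}
is the $m$-function of a probability measure. This measure consists of an atom at
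each $t_j\notin\fre$ with $\sigma_j=1$ and of the weight
\begin{equation}\label{3.5}
w_{\vy}(x)=\frac{\sqrt{\abs{R(x)}}}{\pi c\,\abs{Q(x)}},\qquad x\in\fre.
\end{equation}

{\rm(ii)} The once-stripped function is $m_{U(\vy)}$ for a point $U(\vy)\in\bbG$.
If tildes mark the objects attached to $U(\vy)$, then
\begin{equation}\label{3.6}
P^2-R=2c\,Q\tilde Q,\qquad \tilde c=2a_1(\vy)^2.
\end{equation}
\end{lemma}

\begin{remark}
On the Riemann surface of $\sqrt R$, the poles of $m_{\vy}$ are
$y_1,\dots,y_\ell$ and the point at infinity on the second sheet. So $m_{\vy}$ is
the minimal Herglotz function that \cite{CSZ1} assigns to $\vy$.
\end{remark}

\begin{proof}
(i) The function $f=(\sqrt R-P)/Q$ vanishes at infinity and has at worst inverse
square root singularities at the band edges. Its poles in $\Omega$ are the points
$t_j\notin\fre$ with $\sigma_j=1$. Counting the zeros of $R$ and $Q$ to the right
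of a given point shows that the residues $2\sqrt{R(t_j)}/Q'(t_j)$ are negative,
and that $\Ima f(x\pm i0)=\pm\sqrt{\abs{R(x)}}/\abs{Q(x)}$ inside the bands. By
Cauchy's formula, $f(x)=\int(s-x)^{-1}\,d\rho(s)$ for a positive measure $\rho$
with the stated atoms and with weight $\sqrt{\abs{R}}/(\pi\abs{Q})$. Let $c$ be
its total mass. Then $P-\sqrt R\sim cx^{\ell-1}$, and so
$P^2-R\sim2cx^{2\ell}$. In particular, $c$ is real analytic in $\vy$.

(ii) The polynomial $P^2-R$ vanishes at each $t_j$, so it equals $2cQ\tilde Q$
with $\tilde Q$ monic of degree $\ell$. Inside the bands $P^2-R>0$, so $\tilde Q$
has the sign of $Q$ there. This sign alternates from band to band. Hence
$\tilde Q$ has exactly one zero, $\tilde t_j$, in each closed gap. Now
$-1/m_{\vy}=(\sqrt R+P)/(2\tilde Q)$, and \eqref{1.2} gives
\[
m_1=\frac{\sqrt R-\tilde P}{2a_1^2\,\tilde Q},\qquad
\tilde P=2(x-b_1)\tilde Q-P.
\]
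We have $\tilde P(\tilde t_j)^2=P(\tilde t_j)^2=R(\tilde t_j)$ and
$m_1\sim-1/x$. So $\tilde P$ obeys \eqref{3.3} at the points $\tilde t_j$ with
suitable signs $\tilde\sigma_j$, and $\tilde c=2a_1^2$.
\end{proof}

\section{Raw Jost Functions and Theta Functions}\label{s4}

The following are the definitions (7.7) and (5.12) of \cite{CSZ1}, written in our
notation.

\begin{definition}
For $\vy\in\bbG$ and $z\in\bbD$, the \emph{raw Jost function} is
\begin{equation}\label{4.1}
\calR(z;\vy)=\prod_{j:\,\sigma_j=1}B_{t_j}(z)\,
\exp\biggl(\int\frac{e^{i\theta}+z}{e^{i\theta}-z}
\log\biggl[\frac{w_{\vy_0}(\x(e^{i\theta}))}{w_{\vy}(\x(e^{i\theta}))}\biggr]
\frac{d\theta}{4\pi}\biggr).
\end{equation}
The \emph{theta function} $\Theta(\,\cdot\,;y_j)$ is the analytic function on
$\bbD$ with $\Theta(0;y_j)=1$ and
\begin{equation}\label{4.2}
\Theta(z;y_j)^2=\frac{\x(z)-t_j}{\x(z)-\beta_j}
\biggl(\frac{B_{t_j}(z)}{B_{t_j}(0)}\biggr)^{\sigma_j}.
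\end{equation}
\end{definition}

The right side of \eqref{4.2} is analytic and has only double zeros, so the root
exists. The integral in \eqref{4.1} converges because, by \eqref{3.5},
\begin{equation}\label{4.3}
\frac{w_{\vy_0}(x)}{w_{\vy}(x)}=\frac{c(\vy)}{c(\vy_0)}
\prod_{j=1}^\ell\frac{\abs{x-t_j}}{\abs{x-\beta_j}}.
\end{equation}
We can now state the main result.

\begin{theorem}\label{T4.1}
The function
\begin{equation}\label{4.4}
\varphi(\vy)=\biggl(\frac{c(\vy)}{c(\vy_0)}\biggr)^{1/2}
\exp\biggl(-\frac12\sum_{j=1}^\ell\sigma_jG_\fre(t_j)\biggr)
\end{equation}
is strictly positive and real analytic on $\bbG$, and $\varphi(\vy_0)=1$. For all
$\vy\in\bbG$ and $z\in\bbD$,
\begin{gather}
\calR(z;\vy)=\varphi(\vy)\prod_{j=1}^\ell\Theta(z;y_j),\label{4.5}\\
\frac{a_1(\vy)}{\ca(\fre)}=\frac{\varphi(U(\vy))}{\varphi(\vy)}.\label{4.6}
\end{gather}
\end{theorem}

\begin{remarks}
1. This is \cite[Thm.~7.1]{CSZ1}, with the formula \eqref{4.4} added and with
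continuity improved to real analyticity.

2. Iterating \eqref{4.6} gives
$a_1\cdots a_n/\ca(\fre)^n=\varphi(U^n(\vy))/\varphi(\vy)$. These ratios are
therefore bounded above and away from zero, uniformly in $n$ and $\vy$.
\end{remarks}

We will obtain \eqref{4.6} by evaluating at $z=0$ the step-by-step sum rule of
\cite[Thm.~7.5]{CSZ1}, so we prove that rule first.

\begin{proposition}\label{P4.2}
Let $M=-m_{\vy}\circ\x$. Then
\begin{equation}\label{4.7}
a_1(\vy)M(z)=B(z)\,\frac{\calR(z;U(\vy))}{\calR(z;\vy)}.
\end{equation}
\end{proposition}

\begin{proof}
The functions $f_\pm=B^{\ell+1}\cdot(P\pm\sqrt R)\circ\x$ are bounded and
analytic on $\bbD$, since $\x B$ is. By \eqref{3.6},
\[
f_+f_-=2cB^2\prod_{j=1}^\ell\bigl[(\x-t_j)B\bigr]\bigl[(\x-\tilde t_j)B\bigr].
\]
By Proposition~\ref{P2.2}, this product has no singular factor. The singular
measures of $f_+$ and $f_-$ are nonnegative and add up to zero, so both vanish.
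Hence
\[
M=\frac{f_-}{cB\prod_j[(\x-t_j)B]}
\]
is determined, up to a unimodular constant, by its zeros, its poles, and its
boundary modulus. By \eqref{4.1}, so is the right side of \eqref{4.7}. We compare
these data.

The poles of $M$ lie over the atoms for $\vy$. By \eqref{1.2}, its zeros lie over
$\infty$ and over the atoms for $U(\vy)$. All are simple. On either side of
$\fre$, the root $\sqrt R$ is imaginary and $P$ is real, so \eqref{3.5} and
\eqref{3.6} give
\[
a_1^2\abs{m_{\vy}}^2=a_1^2\,\frac{P^2-R}{c^2Q^2}
=\frac{\tilde c\,\tilde Q}{c\,Q}=\frac{w_{\vy}}{w_{U(\vy)}}.
\]
The right side of \eqref{4.7} has the same zeros, poles, and boundary modulus as
$a_1M$. The unimodular constant is $1$, because $\calR(0;\cdot)>0$ and
\begin{equation}\label{4.8}
(M/B)(0)=1/(\x B)(0)=1/\ca(\fre)>0.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4.1}]
Inserting \eqref{4.3} in \eqref{4.1} gives
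\begin{equation}\label{4.9}
\calR(\,\cdot\,;\vy)=\biggl(\frac{c(\vy)}{c(\vy_0)}\biggr)^{1/2}
\prod_{j=1}^\ell F_j,\qquad
F_j=B_{t_j}^{(1+\sigma_j)/2}\biggl(\frac{O_{t_j}}{O_{\beta_j}}\biggr)^{1/2}.
\end{equation}
Since $B_{\beta_j}\equiv1$, Proposition~\ref{P2.2} shows that
\begin{equation}\label{4.10}
\frac{O_{t_j}}{O_{\beta_j}}=\frac{\x-t_j}{\x-\beta_j}\,B_{t_j}^{-1},
\qquad\text{so}\qquad
F_j^2=\frac{\x-t_j}{\x-\beta_j}\,B_{t_j}^{\sigma_j}.
\end{equation}
As $F_j(0)>0$ and $B_{t_j}(0)=e^{-G_\fre(t_j)}$, comparison with \eqref{4.2}
gives $F_j=e^{-\sigma_jG_\fre(t_j)/2}\,\Theta(\,\cdot\,;y_j)$. This proves
\eqref{4.5}. In particular, $\varphi(\vy)=\calR(0;\vy)$, and \eqref{4.6} follows
from \eqref{4.7} and \eqref{4.8}.

It is clear from \eqref{4.4} that $\varphi$ is positive and continuous and that
$\varphi(\vy_0)=1$. For analyticity, only the term $\sigma_jG_\fre(t_j)$ near
$\psi_j=0$ and $\psi_j=\pi$ needs comment. Let $\psi_j$ be complex in
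\eqref{3.1}, with small imaginary part. Then $G_\fre(t_j)$ is harmonic for
$0<\Real\psi_j<\pi$ and vanishes on the two sides of this strip. By Schwarz
reflection, its odd extension across each side is harmonic. For real $\psi_j$,
that extension is $\sigma_jG_\fre(t_j)$.
\end{proof}

\section{The Jost Isomorphism}\label{s5}

By \eqref{4.9} and Proposition~\ref{P2.2}, $\calR(\,\cdot\,;\vy)$ is character
automorphic. Let $\calJ_r(\vy)\in\Gamma^*$ be its character. By \eqref{4.5}, this
is also the character of $\prod_j\Theta(\,\cdot\,;y_j)$.

\begin{theorem}\label{T5.1}
The map $\calJ_r\colon\bbG\to\Gamma^*$ is a real analytic bijection with a real
analytic inverse.
\end{theorem}

\begin{remark}
This contains \cite[Thm.~7.3]{CSZ1}. The expression of the character through
harmonic measures, \eqref{5.3} below, is the form of the Abel map used in
\cite{SY}. The Jacobian argument that follows it is the classical one for real
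Jacobi inversion.
\end{remark}

We need coordinates on $\Gamma^*$. For $1\leq k\leq\ell$, the vertical line
through the midpoint of the $k$-th gap, run upward, is a loop in $\Omega$ based
at $\infty$. Its lift starting at $0$ ends at $\gamma_k(0)$ for some
$\gamma_k\in\Gamma$. These loops freely generate $\pi_1(\Omega)$, so
$\chi\mapsto(\chi(\gamma_k))_{k=1}^\ell$ identifies $\Gamma^*$ with
$(\partial\bbD)^\ell$.

We also need the harmonic measures. For a real polynomial $p$ of degree less than
$\ell$, put
\[
h_p(x)=\Real\int_{\beta_{\ell+1}}^x\frac{p(s)}{\sqrt{R(s)}}\,ds.
\]
The integrand is $O(s^{-2})$ at infinity and is imaginary along both sides of
each band. So $h_p$ is single valued and harmonic on $\Omega$, continuous on the
sphere, constant on each band, and zero on the last band. By the maximum
principle, the linear map from $p$ to the other $\ell$ constants is injective,
and hence bijective. So there is a basis $p_1,\dots,p_\ell$ of these polynomials
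for which $\omega_k=h_{p_k}$ obeys
\begin{equation}\label{5.1}
\omega_k(t)=1\ \text{ if } t\in\fre,\ t\leq\beta_k,\qquad
\omega_k(t)=0\ \text{ if } t\in\fre,\ t>\beta_k.
\end{equation}
In the gaps, $\omega_k'=p_k/\sqrt R$.

\begin{lemma}\label{L5.2}
For fixed $z\in\bbD$, the function $t\mapsto\log O_t(z)$ is continuous on $\bbC$
and harmonic off $\fre$. Moreover, $A_k(t)=\Ima\log O_t(\gamma_k(0))$ obeys
\begin{equation}\label{5.2}
A_k(t)-A_k(\beta_{\ell+1})=2\pi\omega_k(t).
\end{equation}
\end{lemma}

\begin{proof}
The real and imaginary parts of \eqref{2.4} have the form
$A(t)=\int K(\theta)\log\abs{\x(e^{i\theta})-t}\,\frac{d\theta}{2\pi}$ with $K$
real and bounded, say $\abs{K}\leq C$. By (F2), the functions $CV\pm A$ are upper
semicontinuous on $\bbC$ and harmonic off $\fre$. Since $V=G_\fre+\log\ca(\fre)$
is continuous, so is $A$.

For $A_k$, the kernel $K$ has mean zero, so $A_k$ is harmonic at $\infty$ too. It
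thus suffices to check \eqref{5.2} for $t\in\fre$. In that case \eqref{2.5} gives
$O_t/O_{\beta_{\ell+1}}=(\x-t)/(\x-\beta_{\ell+1})$. The left side of \eqref{5.2}
is then the change in the argument of $(x-t)/(x-\beta_{\ell+1})$ along the $k$-th
loop. This is $2\pi$ if $t$ lies to the left of the loop, and $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5.1}]
The character of $O_t^{1/2}$ takes the value $e^{iA_k(t)/2}$ at $\gamma_k$. By
\eqref{4.9} and \eqref{4.10}, $F_j$ is $(O_{t_j}/O_{\beta_j})^{-\sigma_j/2}$
times a $\Gamma$-invariant function. So \eqref{5.2} gives
\begin{equation}\label{5.3}
\calJ_r(\vy)(\gamma_k)=\exp\biggl(-\pi i\sum_{j=1}^\ell
\sigma_j\bigl[\omega_k(t_j)-\omega_k(\beta_j)\bigr]\biggr).
\end{equation}
Define a real analytic map $\Phi\colon\bbR^\ell\to\bbR^\ell$ by
\[
\Phi_k(\psi)=-\pi\sum_{j=1}^\ell\int_0^{\psi_j}
\frac{p_k(t_j(u))}{r_j(t_j(u))}\,du,
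\]
where $t_j(\cdot)$ is given by \eqref{3.1}. By \eqref{3.2}, the $j$-th integral
equals $\sigma_j[\omega_k(t_j)-\omega_k(\beta_j)]$ when $\abs{\psi_j}\leq\pi$. By
\eqref{5.1}, its value over a full period is
$2[\omega_k(\alpha_{j+1})-\omega_k(\beta_j)]=-2\delta_{jk}$. Therefore
\begin{equation}\label{5.4}
\calJ_r(\vy)(\gamma_k)=e^{i\Phi_k(\psi)},\qquad
\Phi(\psi+2\pi n)=\Phi(\psi)+2\pi n\quad(n\in\bbZ^\ell).
\end{equation}

The Jacobian matrix of $\Phi$ has entries $-\pi p_k(t_j)/r_j(t_j)$. It is
invertible, because no nonzero polynomial of degree less than $\ell$ vanishes at
the $\ell$ distinct points $t_j$. By \eqref{5.4}, $\Phi(\psi)-\psi$ is bounded,
so $\Phi$ is proper. A proper local diffeomorphism of $\bbR^\ell$ is a covering
map, and hence a bijection. Its inverse is real analytic by the inverse function
theorem. By \eqref{5.4}, both $\Phi$ and $\Phi^{-1}$ descend to the tori.
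\end{proof}

We end with the question raised in \cite[\S7]{CSZ1}.

\begin{corollary}\label{C5.3}
For every finite gap set $\fre$ and every $z\in\bbD$, the function
$\vy\mapsto\calR(z;\vy)$ is real analytic on $\bbG$.
\end{corollary}

\begin{proof}
By \eqref{4.9}, it suffices to treat $F_j(z)$ as a function of $\psi_j$.
Lemma~\ref{L5.2} and the formula $B_t(z)=((\x-t)B)(z)/O_t(z)$ show that $F_j(z)$
is continuous on $G_j$, and real analytic while $t_j$ is inside the gap. For $t$
near an end of the gap, the principal branch of $\log B_t(z)$ is continuous,
harmonic off $\fre$, and zero on $\fre$. The reflection used for $G_\fre$ in
Section~\ref{s4} shows that $\sigma_j\log B_{t_j}(z)$ is real analytic in
$\psi_j$ there. By \eqref{4.10}, $F_j(z)^2$ is then real analytic and nonzero
near that end, and so is its continuous square root $F_j(z)$.
\end{proof}

\end{document}
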